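\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Wone}{\ensuremath{\mathsf{W[1]}}}
\newcommand{\TG}{\textsc{Terrain Guarding}}
\newcommand{\OTG}{\textsc{Orthogonal Terrain Guarding}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\run}{run}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{The Exponential Complexity of Terrain Guarding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a minimum set of vertex guards for a 1.5-dimensional terrain with $n$ vertices can be computed.
\begin{itemize}
\item We give an algorithm with running time $2^{O(\sqrt n)}$. We also show that running time $2^{o(\sqrt n)}$ would contradict the Exponential Time Hypothesis, even for orthogonal terrains. The previous bounds were $2^{O(\sqrt n\log n)}$ and $2^{\Omega(n^{1/3})}$, and Bonnet and Giannopoulos asked for the true bound.
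\item We prove that guarding an orthogonal terrain is \Wone-complete when parameterized by the number of guards. This answers another of their questions. In contrast, guarding only the vertices of our terrains is known to be fixed-parameter tractable.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{terrain} is a simple polygonal chain $p_1\dots p_n$ along which the $x$-coordinate never decreases. It is \emph{orthogonal} if all its edges are horizontal or vertical. Two points of the terrain \emph{see} each other if every point of the segment between them lies on the chain or vertically above a point of it. In \TG{} we are given a terrain with rational coordinates and an integer $k$, and we ask whether some $k$ vertices together see every point of the terrain. \OTG{} is the restriction to orthogonal terrains. For these it makes no difference whether guards may also stand inside edges~\cite{BG}.

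\TG{} admits a PTAS~\cite{GKKV,FHKS}. King and Krohn~\cite{KK} proved it NP-hard, and their reduction excludes running time $2^{o(n^{1/4})}$ under the Exponential Time Hypothesis (ETH). Ashok, Fomin, Kolay, Saurabh and Zehavi~\cite{AFKSZ} gave an $n^{O(\sqrt k)}$ algorithm, and hence a $2^{O(\sqrt n\log n)}$ algorithm. They also showed that if horizontal and vertical edges alternate and only the vertices have to be seen, then $k^{O(k)}n^{O(1)}$ time suffices.

Bonnet and Giannopoulos~\cite{BG} proved that \OTG{} is NP-hard, and raised the lower bound for both problems to $2^{\Omega(n^{1/3})}$. They asked what the best running time under ETH is for the two problems. They also asked whether \OTG{} is fixed-parameter tractable, and noted that a negative answer would be surprising.

\mypara{Our contribution.}
We answer both questions. Throughout, running times omit a factor polynomial in the length of the input.

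\begin{theorem}\label{thm:main}
The following bounds hold for terrains with $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item \TG{} can be solved in $2^{O(\sqrt n)}$ time.
\item Unless ETH fails, \OTG{} cannot be solved in $2^{o(\sqrt n)}$ time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:param}
\OTG{} with parameter $k$ is \Wone-complete. Unless ETH fails, it cannot be solved in $f(k)n^{o(\sqrt k)}$ time for any computable function $f$.
\end{theorem}

Our starting point is an idea of de Berg, Kisfaludi-Bak and Woeginger~\cite{BKW}. To place geometric dominating set problems in \Wone, they cut space into cells that are each defined by a constant number of objects of the solution. All potential cells can then be examined before the solution is known. In Section~\ref{sec:cells} we find such cells for terrains, which gives containment in \Wone.

In Section~\ref{sec:alg} we take this idea further. Describing one cell takes $\Theta(\log n)$ bits, but we show that a cell can be described \emph{relative to a neighboring cell} with a constant number of bits on average. Separators of the unknown solution therefore come from a list of size $2^{O(\sqrt n)}$. The planarity of solutions is due to Gibson et al.~\cite{GKKV}, and guessing their separators is the approach of~\cite{AFKSZ}; see also~\cite{MP}. Separators with logarithmic weights were used in a different setting in~\cite{BBKMZ}.

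The lower bounds are proved in Section~\ref{sec:lower}. As in the reductions of Marx~\cite{Marx} and of~\cite{BKW}, a rigid skeleton fixes which guards interact, and tiny offsets encode their values. Information travels down a valley from wall to wall, as in~\cite{KK}.

\section{Cells and containment in \Wone}\label{sec:cells}

We write $e_i=p_ip_{i+1}$, identify a vertex with its index, and order points along the chain. A set of guards \emph{covers} an edge if together they see all its points. We use one geometric fact.

\begin{lemma}[Order claim~\cite{BKM,BG}]
If $a<b<c<d$, where $a$ sees $c$ and $b$ sees $d$, then $a$ sees $d$.
\end{lemma}

In particular, if a guard $g\le i$ sees an interior point of $e_i$, then it sees all later points of $e_i$. The mirrored statement holds for guards $g>i$.

\begin{lemma}\label{lem:spans}
Let $D$ be a set of vertices that covers all edges. We can give each $g\in D\setminus\{n\}$ a \emph{right span} $[g,b_g]$ and each $g\in D\setminus\{1\}$ a \emph{left span} $[a_g,g]$, with integers $a_g<g<b_g$, so that the following statements and their mirror images hold for $g,h\in D$.
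\begin{enumerate}[label=(\roman*)]
\item If $g<h<b_g$, then $b_h<b_g$.
\item The guard $g$ sees a point of $e_{b_g-1}$ other than $p_{b_g-1}$.
\item If $g<h\le i$ and $g$ sees a point of $e_i$ other than $p_i$, then $b_h\le i+1$.
\item Each edge $e_i$ is covered by the owners of the innermost right span and the innermost left span containing $[i,i+1]$, as far as these spans exist.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose an interior point $z_i$ on every edge $e_i$. If some interior point is seen both by a guard $g\le i$ and by a guard $g'>i$, we take that point. Otherwise, since visibility regions are closed, the whole interior is seen from one side only. We then take $z_i$ so close to the endpoint on that side that every guard seeing $z_i$ sees all of $e_i$. In both cases $e_i$ is covered by the first and the last guard that see $z_i$.

Let $Z_g$ consist of $g$ and of all indices $i>g$ with $i\notin D$ for which $g$ is the first guard that sees $z_i$. These sets are pairwise disjoint. Put $b_g=1+\max Z_g$, and define left spans symmetrically. Claim (ii) is immediate.

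For (iii), let $g$ see $y\in e_i\setminus\{p_i\}$, and suppose that $Z_h$ contains an index $m>i$. Then $h$ is the first guard that sees $z_m$. But the order claim for $p_g<p_h<y<z_m$ shows that $g$ sees $z_m$, a contradiction.

Now let $m\in Z_g$ and $g<h\le m$. Then $g$ sees $z_m$, so (iii) gives $\max Z_h\le m$, and disjointness gives $b_h\le m$. For $m=b_g-1$ this is (i). It also shows that for every $m\in Z_g$, the innermost right span containing $[m,m+1]$ is that of $g$. So if an endpoint of $e_i$ is a guard, it owns one of the two spans in (iv). Otherwise (iv) follows from the choice of $z_i$.
\end{proof}

The endpoints of the spans cut $[1,n]$ into at most $4|D|+1$ intervals, which we call \emph{cells}. By (iv), all edges of a cell are covered by the same two guards.

\begin{lemma}\label{lem:w1}
\TG{} with parameter $k$ is contained in \Wone.
\end{lemma}

\begin{proof}
A problem is in \Wone{} if a nondeterministic RAM accepts it under the following restrictions~\cite{FG}. Its time, registers and numbers are bounded by $f(k)$ times a polynomial in the input length, and it guesses only during its last $f(k)$ steps. Here $f$ is computable.

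In polynomial time we tabulate, for all $i\le i'$ and all vertices $g,g'$, how many of $e_i,\dots,e_{i'-1}$ are covered by $\{g,g'\}$. We then guess $k$ guards, a partition of $[1,n]$ into at most $4k+1$ intervals, and two of the guards for each interval. We accept if the corresponding table entries sum to $n-1$. Lemma~\ref{lem:spans} shows that this is correct.
\end{proof}

\section{A $2^{O(\sqrt n)}$ algorithm}\label{sec:alg}

Fix an optimal solution $D$ and its spans. We arrange the spans into a weighted triangulation, split it recursively along light cycles, and show that light cycles have short descriptions. The algorithm does not know $D$; it tries all short descriptions.

\mypara{The triangulation.}
By Lemma~\ref{lem:spans}(i), the right spans form a forest under inclusion, and no two of them have the same right endpoint. We make this forest a tree by adding a root $[1,n]$ without an owner. We do the same for the left spans.

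Sweep over the positions $i=1,\dots,n$ with two stacks, one for right spans and one for left spans. The two roots stay at the bottom. At position $i$ we perform, in the following order, those of these four \emph{events} that apply:
\begin{enumerate}
\item pop the right span that ends at $i$;
\item push the right span that starts at $i$;
\item pop the left span that ends at $i$;
\item push the left span that starts at $i$.
\end{enumerate}

The multigraph $H$ has the spans as vertices and contains both trees. In addition, at the start and after every event we add a \emph{cross edge} between the tops of the two stacks. Every event gives a triangle, formed by the cross edges before and after it and by the edge from the pushed or popped span to its parent. The \emph{position} of the triangle is that of the event.

Draw one tree above a horizontal line and the other below it, and let the cross edges pass through the line in order. This shows that $H$ is a loopless triangulated disk, bounded by the first and the last cross edge. (This gluing of two trees goes back to Mullin~\cite{Mullin}.) It has at most $4n$ triangles.

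We say that $e_i$ \emph{belongs} to the last cross edge created up to and including position $i$. The construction has three properties.
\begin{enumerate}[label=(H\arabic*)]
\item Every terrain edge is covered by the owners of the ends of its cross edge. In particular, no terrain edge belongs to the first or the last cross edge.
\item If a guard $i$ has two spans, then they are adjacent, since they are on top after the second event at position $i$.
\item If a span $u$ is a vertex of a triangle with position $z$, then $z\in u$, and $z$ is not in the interior of a child of $u$.
\end{enumerate}

\mypara{Short descriptions.}
For a vertex $g$ and an integer $j\ge0$, let $\tau_j(g)$ be the smallest $i\ge g+2^j$ such that $g$ sees a point of $e_i\setminus\{p_i\}$, if there is one. These pointers depend only on the terrain.

A \emph{move} leads from a position $x$ to another position. It is one of the following, or a mirror image of one:
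\begin{itemize}
\item go to $x+d$, for a given integer $d$;
\item go to $\tau_j(x)$, for a given $j$;
\item go to the $r$-th smallest element of $\tau_j^{-1}(x)$, for given $j$ and $r$.
\end{itemize}
We write moves in a self-delimiting code that spends $O(\log(|d|+2))$ bits on an integer $d$. The \emph{anchor} of a span is its owner. The anchor of a root is position~$1$.

\begin{lemma}\label{lem:weights}
There are weights $w(u)\ge1$ on the vertices of $H$ with $\sum_u w(u)^2=O(n)$ and the following property. If $u$ is a vertex of a triangle with position $z$, then moves with $O(w(u))$ bits in total lead from the anchor of $u$ to $z$. The same holds in the opposite direction.
\end{lemma}

\begin{proof}
The roots get weight $1+\log_2n$. By symmetry it suffices to treat a right span $u=[g,b]$. Call a longest child of $u$ \emph{heavy}. Let $s_u\ge1$ be the length of $u$ minus the length of its heavy child, if it has one, and let $j=j_u=\lceil\log_2 s_u\rceil$.

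If $b-g\le2^j$, then one move of $O(1+j)$ bits suffices, and we put $d_u=1$.

Otherwise we call $u$ \emph{long}. It has a heavy child $[h,\theta]$, and $h\le g+2^j$. By Lemma~\ref{lem:spans}(ii), the pointer $\tau=\tau_j(g)$ exists and $\tau\le b-1$. By Lemma~\ref{lem:spans}(iii), we have $\tau\ge\theta-1$. By (H3), the position $z$ lies in $[g,h]$ or in $[\theta,b]$, so it is within distance $s_u+1$ of $g$ or of $\tau$. Put $d_u=|\tau_j^{-1}(\tau)|$. Then two moves suffice in either direction.

In both cases $w(u)=1+j_u+\log_2d_u$ has the required property. To bound the sum of squares we make two observations.

First, at most $2n/s$ right spans have $s_u\ge s$. Call a span big if its length is at least $s$. There are at most $n/s$ minimal big spans, and hence at most $n/s$ spans with two big children. For each other span with $s_u\ge s$, all big descendants lie in the heavy child. The parts of these spans outside their heavy children therefore have disjoint interiors, so there are at most $n/s$ of them. It follows that at most $4n/2^j$ spans have $j_u=j$.

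Second, at most two long spans with $j_u=j$ have the same pointer $\tau$. Indeed, let $g$ be the smallest owner among them, and let $g'$ be another one. Lemma~\ref{lem:spans}(iii) gives $b_{g'}\le\tau+1$, and we saw that $\tau\le b_{g'}-1$. So the span of $g'$ ends at $\tau+1$, and only one right span does so. As the sets $\tau_j^{-1}(\tau)$ are disjoint, we get $\sum_{u:\,j_u=j}d_u=O(n)$.

Finally, $\log_2d_u\le j_u+\max\{0,\log_2(d_u/2^{j_u})\}$, and so $w(u)^2=O\big((1+j_u)^2+d_u/2^{j_u}\big)$. Hence the sum is $O\big(\sum_j(1+j)^2n/2^j\big)=O(n)$.
\end{proof}

A \emph{region} $R$ is the part of $H$ bounded by a simple cycle $\partial R$, possibly of length two. Let $B(R)$ be the set of owners of the spans on $\partial R$. Let $X(R)$ be the set of terrain edges that belong to cross edges in the interior of $R$. The weight of a path or cycle is the sum of its vertex weights.

\begin{lemma}\label{lem:code}
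There is a fixed decoding procedure, using only the terrain, such that every pair $(B(R),X(R))$ is obtained in polynomial time from some string of $O(w(\partial R)+\log n)$ bits.
\end{lemma}

\begin{proof}
Write down one anchor and walk around $\partial R$. For each edge $uv$, take the triangle of $R$ incident to it. Record the moves from the anchor of $u$ to the position of this triangle, and from there to the anchor of $v$. A few extra bits separate the moves and tell whether $v$ is a root and whether $uv$ is a cross edge. Each vertex is used twice, so the length is as claimed. The string determines $B(R)$.

In the order of the sweep, the triangles of $R$ form maximal blocks of consecutive events. A block that starts at position $z$ and ends at position $z'$ contributes $e_z,\dots,e_{z'-1}$ to $X(R)$. The starts and ends of blocks correspond exactly to the cross edges on $\partial R$. So we recover $X(R)$ by sorting the positions recorded for cross edges and pairing them up in order.
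\end{proof}

\mypara{Light cycles.}
Let $\mu=(\sum_u w(u)^2)^{1/2}=O(\sqrt n)$, and note that every vertex has weight at most $\mu$. A region is \emph{light} if $w(\partial R)\le8\mu$. The whole disk is light. The next proof is a weighted form of an argument of Alon, Seymour and Thomas~\cite{AST}; for separators bounded by sums of squares see also~\cite{Dj}.

\begin{lemma}\label{lem:split}
Every light region $R$ with at least two triangles can be split by a path into two light regions.
\end{lemma}

\begin{proof}
Consider a path through the interior of $R$ that joins two distinct vertices of $\partial R$. Call it a \emph{shortcut} if its weight is at most that of both boundary arcs with the same ends. A shortcut gives the required split, so assume that there is none. In particular $R$ has no chord.

Suppose that $w(\partial R)\le7\mu$. Take a boundary edge $xy$ and its triangle $xyz$ in $R$. As there is no chord, $z$ is an interior vertex, and the path $xzy$ gives the required split.

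Now suppose that $w(\partial R)>7\mu$. Cut $\partial R$ greedily into four consecutive arcs $Z_1,\dots,Z_4$, with shared endpoints, each of weight greater than $\mu$. Since there are no shortcuts, any path in $R$ between boundary vertices can be replaced by a boundary walk of no greater weight. So every path between opposite arcs has weight greater than $\mu$.

Let $\delta(v)$ be the least weight of a path in $R$ from $Z_1$ to $v$. For $0<r\le\mu$, the set $S_r=\{v:\delta(v)-w(v)<r\le\delta(v)\}$ meets every path from $Z_1$ to $Z_3$. As $R$ is a triangulated disk, the Hex lemma shows that $S_r$ contains a path from $Z_2$ to $Z_4$. Thus $w(S_r)>\mu$, and
\[ \mu^2<\int_0^\mu w(S_r)\,dr\le\sum_v w(v)^2=\mu^2, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A \emph{state} is a pair $(B,X)$ decoded from a string of at most $c\sqrt n$ bits. We choose the absolute constant $c$ so that every light region gives a state. There are $2^{O(\sqrt n)}$ states.

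Initially let $F(B,X)=0$ if $X=\emptyset$, and $F(B,X)=\infty$ otherwise. In one round we consider all triples of states $(B,X)$, $(B_1,X_1)$, $(B_2,X_2)$ such that $B_1\cup B_2$ covers the edges in $X\setminus(X_1\cup X_2)$. For each of them we lower $F(B,X)$ to
\[ F(B_1,X_1)+F(B_2,X_2)+|(B_1\cup B_2)\setminus B| \]
if this is smaller. After $4n$ rounds we output $F(\emptyset,\{e_1,\dots,e_{n-1}\})$. This takes $2^{O(\sqrt n)}$ time.

By induction, whenever $F(B,X)$ is finite, $B$ and at most $F(B,X)$ further vertices cover $X$. So the output is at least $|D|$.

For the converse, let $I(R)$ be the set of guards all of whose spans are interior vertices of $R$. We claim that if $R$ is light and has $m$ triangles, then $F(B(R),X(R))\le|I(R)|$ after $m$ rounds. For $m=1$ we have $X(R)=\emptyset$.

Otherwise split $R$ into $R_1$ and $R_2$ by Lemma~\ref{lem:split}. An edge of $X(R)\setminus(X(R_1)\cup X(R_2))$ belongs to a cross edge on the splitting path, so it is covered by $B(R_1)$ by (H1). A guard in $(B(R_1)\cup B(R_2))\setminus B(R)$ has a span in the interior of $R$. By (H2) its other span also lies in $R$, so the guard is in $I(R)$. Hence this set, $I(R_1)$ and $I(R_2)$ are disjoint subsets of $I(R)$, and the claim follows.

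The whole disk has $B=\emptyset$, and its set $X$ contains all terrain edges. So the output is at most $|D|$.
\end{proof}

\section{Lower bounds for orthogonal terrains}\label{sec:lower}

We reduce from an auxiliary problem. An \emph{array} has $L$ rows, $C$ columns and a range $N\ge1$. Each of its nodes is \emph{empty}, a \emph{source}, a \emph{gate} or a \emph{sink}. The first row has no gates or sinks, and the last column consists of sources.

Sources and gates are \emph{active}, and each of them is to be assigned a value $x\in\{0,\dots,N\}$. For a sink we put $x=N$. A gate \emph{passes down} $x$, a source passes down $N-x$, and all other nodes pass down $0$.

Consider a gate or sink in row $\ell$ and column $i$. Its \emph{upper neighbor} is the node in row $\ell-1$ and column $i$. Its \emph{right neighbor} is the first active node in row $\ell-1$ to the right of column $i$. Let $a$ be the number passed down by the upper neighbor, and let $b$ be the value of the right neighbor. The node carries a function $\beta:\{1,\dots,N\}\to\{0,\dots,N,\infty\}$, and it is \emph{satisfied} if
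\begin{equation}\label{eq:node}
\beta(c)\le b\qquad\text{for all $c$ with } a<c\le x.
\end{equation}
The array is \emph{satisfiable} if some assignment satisfies all gates and sinks.

In \textsc{Grid Tiling} we are given sets $S_{p,q}\subseteq\{1,\dots,m\}^2$ for $1\le p,q\le k$. We must pick pairs $(u_{p,q},v_{p,q})\in S_{p,q}$ such that always $u_{p,q}=u_{p+1,q}$ and $v_{p,q}=v_{p,q+1}$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:array}
From a \textsc{Grid Tiling} instance we can compute in polynomial time an array with $L,C=O(k)$ and $N=O(m^2)$ that is satisfiable if and only if the instance has a solution.
\end{lemma}

Most of this section is devoted to the next lemma.

\begin{lemma}\label{lem:terrain}
From an array we can compute, in time polynomial in $L$, $C$ and $N$, an orthogonal terrain with $O(LCN)$ vertices and a number $K=O(LC)$ with the following properties. If the array is satisfiable, then $K$ vertices see the whole terrain. If $K$ points see the whole terrain, then the array is satisfiable.
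\end{lemma}

For points $Y,Y'$ at different heights, let $\run(Y,Y')$ be their horizontal distance divided by their vertical distance. A small run means a steep line of sight.

\mypara{The skeleton.}
Let $s=2C+2$ and $t_{\max}=(L+2)s$. Choose a rational $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
\lambda^{s+1}<(s+1)(1-\lambda)-1<\lambda^s .
\end{equation}
Equality on the right holds at a point with $1<(s+1)(1-\lambda)<2$, where the two outer terms differ by $\Omega(1/s)$. All three terms have derivative $O(s)$. So the valid $\lambda$ contain an interval of length $\Omega(1/s^2)$, and we can find one with $O(\log s)$ bits.

The left side of the terrain is a staircase with \emph{corners} $G_t=(-\lambda^t,-t)$ for $0\le t\le t_{\max}$. \emph{Step} $t$ consists of a vertical \emph{riser} from $G_t$ down to height $-t-1$ and a horizontal \emph{tread} to $G_{t+1}$. The right side is the mirror image, and the two last treads are extended to meet. On each side, \emph{forward} means toward the axis $x=0$. When we discuss one side, primes refer to the opposite side.

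Let $\ell_t$ be the line through $G_t$ and $G_{t+1}$; the same formulas define it for $t<0$. The corners of a side are in strictly concave position. So the side lies on or below each $\ell_t$, and tread $t$ lies strictly below $\ell_{t-1}$.

The line $\ell'_{t-j}$ reaches the height of tread $t$ at signed distance $\lambda^{t-j}((j+1)(1-\lambda)-1)$ beyond the axis. By \eqref{eq:lambda} and concavity we obtain the following.
\begin{enumerate}[label=(S\arabic*)]
\item The line $\ell'_{t-s}$ meets tread $t$ in an interior point $T_t$. The tread lies strictly below $\ell'_r$ for $r<t-s$, and strictly above $\ell'_r$ for $r>t-s$.
\end{enumerate}
Let $F_t$ be the midpoint of the part of the tread behind $T_t$, and let $P_t$ be the midpoint of the part in front of it. Then $F_t$ lies strictly above $\ell'_{t-s}$, and (S1) gives:
\begin{enumerate}[label=(S\arabic*),resume]
\item For $Y\in\{F_t,T_t,P_t\}$, the value $\run(Y,G'_r)$ increases strictly with $r$ for $t-s+1\le r\le t$. For $Y=F_t$ this holds from $r=t-s$ on.
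\end{enumerate}

The node in row $\ell$ and column $i$ is placed at step $\ell s+2i$, on the left side if $\ell$ is even and on the right side otherwise. For a node at step $t$, the upper neighbor is at the opposite step $t-s$. The right neighbor is at an opposite step $r$ with $t-s+2\le r<t$. Odd steps carry no nodes.

\mypara{Small offsets.}
Let $\Lambda$ be $t_{\max}$ times a common denominator of the coordinates of all points $G_t,T_t,F_t,P_t$. It has polynomially many bits. Every nonzero distance, run or difference of runs determined by constantly many of these points has absolute value between $\Lambda^{-O(1)}$ and $\Lambda^{O(1)}$.

We put $\eta=\Lambda^{-\gamma}$ and $\eps=\eta^2$ for a sufficiently large absolute constant $\gamma$. The strict inequalities of the skeleton then survive moving points by $\eta\Lambda^{O(1)}$, and we use this without further comment. A point is \emph{near} another one if their distance is at most $\eps\Lambda^{O(1)}$.

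On every step we raise the part of the tread behind $F_t$ by $\eta$. This creates a low \emph{ledge} whose front corner $A_t$ lies above $F_t$.

For $0\le c\le N$, let $m_c$ be the point of the tread at distance $(N-c)\eps/N$ behind $T_t$. For $1\le c\le N$, \emph{slot} $c$ is the open segment $m_{c-1}m_c$.

Now let step $t$ carry an active node. Let $m_c$ be the points on its own tread, and $m'_c$ those on the opposite tread $t+s$. We put $v_N=G_t$ and define $v_{N-1},\dots,v_0$ as follows.
\begin{itemize}
\item For a gate, $v_{x-1}$ is the intersection of the segment $v_xm_x$ with the line through $G_{t+1}$ and $m'_{x-1}$.
\item For a source, $v_{x-1}=v_x+\frac{\eps}{N}(m'_{N-x}-v_x)$.
\end{itemize}
We replace the riser by a small staircase with corners $v_N,\dots,v_0$, followed by a vertical edge from $v_0$ down to the ledge. We call this whole chain the \emph{perch} of the node. A guard at $v_x$ will represent the value $x$.

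\begin{lemma}\label{lem:perch}
The points $v_N,\dots,v_0$ are near $G_t$, have polynomially many bits, and form a concave chain that descends forward. In the terrain constructed so far:
\begin{enumerate}[label=(\roman*)]
\item For a gate, $v_x$ sees all of its own slot $c$ if $c>x$, and none of it otherwise. It sees all points of its tread near $P_t$.
\item The point $v_x$ sees all of slot $c$ on the opposite tread $t+s$ if $c$ is at most the number passed down for the value $x$, and none of it otherwise.
\item Let $Y$ be a tread point near $F'_{t+s}$, or near $T'_r$ or $P'_r$ with $t<r<t+s$. Then $Y$ sees every $v_x$, and $\run(Y,v_x)$ decreases strictly with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a gate. Since $m'_N\in\ell_t$, every $v_x$ lies on the line through $G_{t+1}$ and $m'_x$. Behind $G_{t+1}$ these lines get lower as $x$ decreases, and all $m_c$ lie below them. So the intersections exist.

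All $v_x$ lie in the triangle $G_tm_0m_N$, and at most $\eps\Lambda^{O(1)}$ below $\ell_t$. A point of this triangle at distance $d$ from $G_t$ is at least $d\Lambda^{-O(1)}$ below $\ell_t$. So the $v_x$ are near $G_t$. For a source this is clear, and the $v_x$ lie on or above $\ell_t$ because the $m'_c$ do.

Each point arises from the previous one by a projective map with short coefficients, so the bit length grows additively. The ray from $v_x$ through $v_{x-1}$ hits $m_x$ for a gate and $m'_{N-x}$ for a source. These rays get steeper as $x$ decreases, which gives concavity.

Looking forward from $v_x$, the perch hides exactly the points below this ray, and from $v_0$ it hides nothing. This proves (i), since the ledge is too low to interfere.

For a source, it also proves (ii). Indeed, the slots lie above $\ell_t$ and the terrain in front of the perch on its side lies on or below $\ell_t$, so nothing else is in the way. For a gate, the line through $v_x$ and $G_{t+1}$ hits $m'_x$, and the terrain between $v_x$ and $m'_x$ lies on or below this line. So $v_x$ sees the slots behind $m'_x$, and $G_{t+1}$ hides the others.

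In (iii), the point $Y$ lies above $\ell_t$ by at least $\Lambda^{-O(1)}$, by (S1). It therefore lies strictly above all lines $v_xv_{x-1}$, and its lines of sight clear the rest of that side. Both statements follow.
\end{proof}

We record what else is hidden from tread points near $T_t$, $F_t$ or $P_t$, where $t\ge s$ is even.
\begin{enumerate}[label=(V\arabic*)]
\item Everything behind $G_t$ is hidden by $G_t$, and everything behind $G'_{t-s}$ is hidden by $G'_{t-s}$. Indeed, these parts lie on or below $\ell_{t-1}$ and $\ell'_{t-s-1}$ respectively, and the tread lies strictly below both lines.
\item The opposite ledge of a step $r<t$ is hidden by $G'_{r+1}$.
\item The run to $A'_t$ is at least $\eta^{-1}\Lambda^{-O(1)}$. So is the run to $A_t$ from points near $T_t$ or $P_t$. These runs exceed any sum of constantly many runs in the skeleton.
\end{enumerate}

\mypara{Pits.}
A \emph{pit} of \emph{aspect} $\kappa$ is a rectangular hole in a tread, with some depth $h$ and an opening of length $\kappa h$. Digging a pit does not affect visibility between points outside it. For a point $g$ higher than the tread and not strictly between the lines of the two walls, let $\run(g)$ be its run from the nearer rim.

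Such a point sees no floor point at distance less than $h\run(g)$ from the nearer wall, and it sees no floor point at all unless it sees some point of the opening. If it sees the whole opening and $\run(g)\le\kappa$, then it sees the rest of the floor and the farther wall. We obtain the following.

\smallskip\noindent\textbf{Observation.} \emph{Suppose that a guard behind a pit and a guard in front of it both see its opening, and that their runs sum to at most $\kappa$. Then together they see the whole pit.}\smallskip

We dig four kinds of pits. In the description, $t$ is the step that contains the pit. For a gate or sink, $r$ is the step of its right neighbor.
\begin{itemize}
\item Every step gets a \emph{well} of depth $1$, whose opening has length $\eps$ and starts at $F_t$. Its \emph{private point} is the bottom corner below $A_t$.
\item A gate gets a \emph{gate pit} whose opening has length $\eps$ and starts at $P_t$. Its aspect is $1+\run(P_t,G_t)+\run(P_t,G'_r)$. Its private point is the front bottom corner.
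\item If the opposite step $t-s$ carries a source, we dig a \emph{source pit} between distances $2\eps$ and $3\eps$ in front of $F_t$. Its aspect is the mean of $\run(F_t,G'_{t-s})$ and $\run(F_t,G'_{t-s+1})$. Its private point is the back bottom corner.
\item A gate or sink gets a \emph{test pit} in the middle third of each slot $c$. Its \emph{aim} $y_c$ is the point $v_{\beta(c)}$ of the right neighbor if $\beta(c)$ is finite, and $G'_{t-s+1}$ otherwise. Its aspect is $\run(A_t)+\run(y_c)$.
\end{itemize}

This completes the terrain. Its edges are alternately horizontal and vertical, and it has $O(LCN)$ vertices. Let $K=O(LC)$ be the number of private points.

\begin{lemma}\label{lem:zones}
The private point of a well is seen only from that well and the vertical edge below $A_t$. The private point of a gate pit or source pit is seen only from that pit and the perch of the corresponding gate or source. In particular, no point sees two private points.
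\end{lemma}

\begin{proof}
A line of sight that leaves a well from its private point has slope at least $1/\eps$ in absolute value, and it misses the rest of the terrain.

The private point of a gate pit looks out only backward, with run at most the aspect. By (V3) it does not see the ledge, and by (V1) it sees nothing behind $G_t$.

The private point of a source pit looks out only forward, with run at most the aspect. By (S2), these lines of sight pass well above $G'_r$ for all $r>t-s$. Hence they miss everything in front of the perch of the source, including the ledges. By (V1) they reach nothing behind $G'_{t-s}$.
\end{proof}

For an assignment of values, the \emph{canonical} guards are the points $A_t$ of all steps and the point $v_x$ of each active node with value $x$. These are $K$ vertices.

\begin{lemma}\label{lem:canonical}
The canonical guards see everything outside the test pits. Consider the test pit in slot $c$ of a gate or sink. If $c\le a$, or $c>x$, or $\beta(c)\le b$, then they see the whole pit. Otherwise they miss a point of its floor.
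\end{lemma}

\begin{proof}
The guard $A_t$ sees its ledge, the vertical edge behind the ledge, its well, and its tread outside the pits. The small staircase at $G_t$ is seen by $A'_{t-1}$. This guard is in front of the staircase and $\eta$ higher than $G_t$, while the staircase drops by only $\eps\Lambda^{O(1)}$.

For the pits we use the observation and Lemma~\ref{lem:perch}. A gate pit is seen by the guards of the gate and of its right neighbor. A source pit is seen by the guard of the source together with $A_t$. Here the first run is smaller than the aspect by $\Lambda^{-O(1)}$, and the second run is at most $2\eps/\eta=2\eta$.

Now consider the test pit, on step $t$. There are three ways to see it.
\begin{itemize}
\item If $c\le a$, the guard $g$ of the upper neighbor sees the slot over $G'_{t-s+1}$. By (S2) we get $\run(g)\le\run(G'_{t-s+1})\le\run(y_c)$, so $g$ and $A_t$ see the pit.
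\item If $\beta(c)\le b$, the guard $g$ of the right neighbor has $\run(g)\le\run(y_c)$, so again $g$ and $A_t$ see the pit.
\item If $c>x$, the guards of the gate and of its right neighbor both see the slot. By (V3) their runs sum to less than $\run(A_t)$.
\end{itemize}

Suppose that none of the three conditions holds. Only guards higher than the tread can see the floor. Among the guards behind the pit only $A_t$ sees the slot, by (V1) and Lemma~\ref{lem:perch}(i).

We claim that every guard in front of the pit either sees no point of the slot or has run greater than $\run(y_c)$. For guards behind $G'_{t-s}$ this is (V1), and for ledge corners it is (V2) and (V3). For the upper neighbor it is Lemma~\ref{lem:perch}(ii). For the right neighbor it is Lemma~\ref{lem:perch}(iii) if $\beta(c)$ is finite, and (S2) otherwise. All remaining perches lie below that of the right neighbor, and (S2) applies to them.

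The floor point at distance $h\run(A_t)$ from the back wall has distance $h\run(y_c)$ from the front wall. Floor points slightly behind it are therefore seen by no guard.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:terrain}]
If the array is satisfiable, Lemma~\ref{lem:canonical} shows that the canonical guards see the whole terrain.

Conversely, suppose that $K$ points see the whole terrain. By Lemma~\ref{lem:zones} there is exactly one guard for each private point, located as described there. We move the guards without losing sight of the floor of any test pit.

To see such a floor, a guard must look downward. A guard on a vertical edge with top $A_t$ or $v_x$ can look downward only in the forward direction, and in that direction the top of the edge sees at least as much. We move such a guard to the top. Every other guard lies in a pit or in the interior of a horizontal edge, and sees no floor of a test pit. We move it to the corresponding point $A_t$ or $v_0$.

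The guards are now canonical for some assignment, and they see the floors of all test pits. By Lemma~\ref{lem:canonical} this assignment satisfies \eqref{eq:node} everywhere.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:param}]
Lemmas~\ref{lem:array} and~\ref{lem:terrain} give a polynomial-time reduction from \textsc{Grid Tiling} to \OTG{} with $K=O(k^2)$ guards and $n=O(k^2m^2)$ vertices. \textsc{Grid Tiling} is \Wone-hard with parameter $k$, and under ETH it has no $f(k)m^{o(k)}$ algorithm~\cite[Chapter~14]{CFK}. Together with Lemma~\ref{lem:w1} this proves Theorem~\ref{thm:param}.

Next take a graph on $\{1,\dots,k\}$ and let $m=3$. Let $S_{p,q}$ consist of the pairs $(u,v)$ that satisfy $u=v$ if $p=q$, and $u\ne v$ if $pq$ is an edge. The solutions of this instance are the proper 3-colorings of the graph, and the resulting terrain has $n=O(k^2)$ vertices. A $2^{o(\sqrt n)}$ algorithm would thus solve \textsc{3-Coloring} in $2^{o(k)}$ time, which contradicts ETH~\cite{IPZ}.
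\end{proof}

\section{Conclusion}

Under ETH, the best running time for \TG{} and for \OTG{} is $2^{\Theta(\sqrt n)}$, and the orthogonal problem is \Wone-complete. Both upper bounds come from one decomposition into cells that are served by two guards each. The following questions remain open.
\begin{itemize}
\item Our algorithm assumes that guards stand on vertices. For terrains that are not orthogonal, the known discretization of the continuous problem has $O(n^2)$ candidate positions~\cite{FHKS}. Can that problem also be solved in $2^{O(\sqrt n)}$ time?
\item Can running time $2^{O(\sqrt n)}$ be achieved in polynomial space?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AST} N. Alon, P. Seymour, R. Thomas. Planar separators. \emph{SIAM J. Discrete Math.} 7(2), 1994.
\bibitem{AFKSZ} P. Ashok, F. V. Fomin, S. Kolay, S. Saurabh, M. Zehavi. Exact algorithms for terrain guarding. \emph{ACM Trans. Algorithms} 14(2), 2018.
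\bibitem{BKM} B. Ben-Moshe, M. J. Katz, J. S. B. Mitchell. A constant-factor approximation algorithm for optimal 1.5D terrain guarding. \emph{SIAM J. Comput.} 36(6), 2007.
\bibitem{BBKMZ} M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. C. van der Zanden. A framework for exponential-time-hypothesis--tight algorithms and lower bounds in geometric intersection graphs. \emph{SIAM J. Comput.} 49(6), 2020.
\bibitem{BKW} M. de Berg, S. Kisfaludi-Bak, G. Woeginger. The dominating set problem in geometric intersection graphs. arXiv:1709.05182, 2017.
\bibitem{BG} \'E. Bonnet, P. Giannopoulos. Orthogonal Terrain Guarding is NP-complete. arXiv:1710.00386; preliminary version in SoCG 2018.
\bibitem{CFK} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Dj} H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. \emph{Algorithmica} 28(1), 2000.
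\bibitem{FG} J. Flum, M. Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{FHKS} S. Friedrichs, M. Hemmer, J. King, C. Schmidt. The continuous 1.5D terrain guarding problem: discretization, optimal solutions, and PTAS. \emph{J. Comput. Geom.} 7(1), 2016.
\bibitem{GKKV} M. Gibson, G. Kanade, E. Krohn, K. Varadarajan. Guarding terrains via local search. \emph{J. Comput. Geom.} 5(1), 2014.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{KK} J. King, E. Krohn. Terrain guarding is NP-hard. \emph{SIAM J. Comput.} 40(5), 2011.
\bibitem{Marx} D. Marx. Parameterized complexity of independence and domination on geometric graphs. IWPEC 2006.
\bibitem{MP} D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. ESA 2015.
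\bibitem{Mullin} R. C. Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.} 19, 1967.
\end{thebibliography}

\appendix
\section{From Grid Tiling to arrays}

We prove Lemma~\ref{lem:array}. Let $N=8m^2+16$. We use two simple gates. A \emph{copy} has $\beta\equiv\infty$, so it is satisfied exactly if $x\le a$. A \emph{pull} has an empty upper neighbor and $\beta(c)=c$, so it is satisfied exactly if $x\le b$.

\mypara{The gadget.}
Each set $S_{p,q}$ gets a block of 13 rows and 14 columns. We first place five sources, each of which is the right neighbor of a pull in the next row.
\begin{center}
\begin{tabular}{l|ccccc}
row of the source & 1 & 1 & 2 & 2 & 3\\
column of the source & 6 & 14 & 5 & 13 & 4\\
column of the pull & 1 & 11 & 2 & 12 & 3
\end{tabular}
\end{center}
In the pull of column 3 we change $\beta(c)$ to $\infty$ for $c>N-8$. Columns 7 to 10 are the \emph{inputs}, and they start with copies in row 1.

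All these columns are continued downward by copies:
\begin{itemize}
\item the \emph{output} columns 1, 2, 13 and 14 through row 13;
\item column 3 through row 12;
\item column 4 through row 4;
\item column $4+j$ through row $3+j$, for $1\le j\le8$.
\end{itemize}
For each of the five pairs of columns in the table, the values at their lower ends sum to at most $N$. Every split of $N$ can be attained, except that column 3 is limited to $N-8$.

Number the elements of $S_{p,q}$ by $e=1,2,\dots$. For the $e$-th element $(u,v)$ let
\[ (\rho_{e,1},\dots,\rho_{e,8})=(v,\;N-v,\;u,\;N-u,\;v,\;N-v,\;u,\;N-u). \]
For $1\le j\le8$ we put a \emph{test gate} in row $4+j$ of column 4. Its right neighbor is the last node of column $4+j$. It has $\beta(8e+j)=\rho_{e,j}$ for all $e$, and $\beta(c)=\infty$ for all other $c$.

Finally, row 13 of column 3 holds a sink. It has $\beta(c)=N+9-c$ for $c\ge9$ and $\beta(c)=\infty$ for $c<9$. Its right neighbor is the last test gate. All other nodes of the block are empty.

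\mypara{What the gadget enforces.}
Suppose that all nodes of the block are satisfied, and let $y$ be the value of the source in column 4. At the sink we have $a\le\min\{y,N-8\}$. Condition \eqref{eq:node} for $c=a+1$ shows that the last test gate has value at least $N-y+8$.

Column 4 starts with $N-y$, and each test gate can increase the value by at most one. So all eight gates increase it by one. For a single element $e=(u,v)$, the $j$-th test gate then has value $8e+j$, and column $4+j$ ends with a value of at least $\rho_{e,j}$. Using the pairs of columns, we obtain:
\begin{itemize}
\item the inputs in columns $7,8,9,10$ are at least $u,\ N-u,\ v,\ N-v$;
\item the outputs in columns $13,14,1,2$ are at most $u,\ N-u,\ v,\ N-v$.
\end{itemize}
Conversely, let $e=(u,v)$ be any element, and suppose that the inputs have exactly these values. Taking $y=N-8e$, we can satisfy the block with exactly these outputs.

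\mypara{Assembling the gadgets.}
Shift the block of $S_{p,q}$ down by $13(p+q-2)$ rows and to the right by $6p-8q+8k$ columns. Blocks in the same rows are shifted by multiples of 14 against each other, so all blocks are disjoint. Columns 13 and 14 of block $(p,q)$ continue as columns 7 and 8 of block $(p+1,q)$. Its columns 1 and 2 continue as columns 9 and 10 of block $(p,q+1)$.

Where an input has no block above it, we replace its first copy by a source. We also add a last column of sources. The array has $O(k)$ rows and columns.

A solution of \textsc{Grid Tiling} satisfies the array, by the converse statement above. In the other direction, a satisfying assignment selects an element $(u_{p,q},v_{p,q})$ in every block. The connections give $u_{p+1,q}\le u_{p,q}$ and $N-u_{p+1,q}\le N-u_{p,q}$, so $u_{p+1,q}=u_{p,q}$. In the same way $v_{p,q+1}=v_{p,q}$. \qed

\end{document}
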